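\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\V}{{\mathcal V}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Rigidity of multi-dimensional symplectic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we prove a version of the Birkhoff conjecture for symplectic billiards in $\R^{2n}$, $n\ge 2$. If a neighborhood of the boundary of the phase space is continuously fibered by circles invariant under the square of the billiard map, then the table is an affine symplectic image of a ball. The reason is that no other table has a continuous limit whose orbits are all closed with the same least period.
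\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Near its boundary, the phase space of the billiard in an ellipse is foliated by invariant circles. The Birkhoff conjecture says that no other convex table has this property. For the usual planar billiards, the main steps were made in \cite{Bi,KS,BM}, and a proof of the near-boundary version has recently appeared in the preprints \cite{OA}.

The same question can be asked about the symplectic billiards of Albers and Tabachnikov \cite{AT}. Here the table is a convex body in $(\R^{2n},\omega)$ with smooth boundary $M$, and a chord $xy$ is followed by the chord $yz$ for which $xz$ has the characteristic direction of $M$ at $y$.

In the plane, Baracco and Bernardi \cite{BB} proved that the table is an ellipse if the whole phase space is foliated by invariant circles. Baracco, Bernardi, and Nardi \cite{BBN} weakened this assumption for centrally symmetric tables, and Tsodikovich \cite{Ts} treated tables close to an ellipse. In higher dimensions, it is shown in \cite{AT} that the orbits in a round sphere lie on pairs of circles. To our knowledge, no converse has been published.

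The aim of this paper is to prove the converse for all $n\ge 2$. We assume no symmetry, no analyticity, and no closeness to a sphere, and we use only an arbitrarily thin neighborhood of the boundary of the phase space. Call $M$ a {\it symplectic sphere} if it is the image of a round sphere under an affine symplectic map; in the plane, these are the ellipses. Our results are as follows.

The main one is Theorem \ref{main}. It states that, for $n\ge2$, {\it if a neighborhood of the boundary of the phase space is continuously fibered by circles invariant under the square of the billiard map, then $M$ is a symplectic sphere}. The same conclusion holds if periodic points of small action accumulate at every boundary point. This condition generalizes the existence of caustics consisting of periodic points with rotation numbers $1/k$. As a consequence, the topological conjugacy class of the billiard map near the boundary determines the sphere (Corollary \ref{conj}).

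The proof has three parts. Section \ref{near} concerns the continuous limit of the billiard, the system of pairs of curves proposed for study in \cite{AT}. It is a Reeb flow on the boundary of the phase space, and it can be viewed as a Finsler geodesic flow on $M$. This point of view is related to the duality of \cite{AP} and to the description of symplectic billiards as Minkowski billiards in \cite{ACT}. What matters for us is that this geodesic flow contains the characteristic flow of $M$ as a subsystem.

In Section \ref{volume} we bound the volume of the phase space from below by the volume of the table, with equality only for symplectic spheres (Theorem \ref{isop}). This is a case of Petty's conjectured projection inequality \cite{Pe}, in the two-body form of Lutwak \cite{Lu}. We recall a 2026 announcement by OpenAI of a proof of Petty's conjecture in dimensions at least four, but we could not consult it, so we prove what we need in full. The plan of that section follows our recollection of that work: an extremal norm, a topological choice of position, the sign kernel, and a separate treatment of dimension four. We claim no priority for the inequality.

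In Section \ref{zoll} we assume that the limit flow is Zoll, that is, all its orbits are closed with the same least period. The characteristic subsystem then determines the volume of the table, and topology bounds the volume of the phase space from above. Together they force equality in Theorem \ref{isop}, so $M$ is a symplectic sphere (Theorem \ref{zollth}). The model here is the proof of the Blaschke conjecture for spheres by Berger, Kazdan, Weinstein, and Yang \cite{Be,We,Ya}. Section \ref{circles} deduces the main theorem.

Two questions are not settled here. We do not prove the planar conjecture. Nor do we characterize the ellipsoids with unequal symplectic axes, which are integrable \cite{AT} but do not have the fibration by circles.

We end with a comparison. The continuous limit of the usual billiard is the geodesic flow on the boundary, and there are many convex Zoll surfaces \cite{Be}. Likewise, the characteristic flow is Zoll on every image of a sphere under a symplectomorphism of $\R^{2n}$. The limit of the symplectic billiard combines these two flexible structures, and the combination is rigid.

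\section{Symplectic billiard near the boundary} \label{near}

\subsection{Definition and notation} \label{defn}

From now on $n\ge2$ and $N=2n$. Let $J$ be the standard complex structure on $\R^N$, so that $\omega(u,v)=\langle Ju,v\rangle$. Let $K$ be a convex body containing the origin in its interior. We assume that $M=\partial K$ is smooth and has positive definite second fundamental form. The outer unit normal is $\nu$, and the unit ball is $B$.

Let $F$ be the positively homogeneous function of degree one that equals $1$ on $M$. For $x,y\in M$ put
$$
\xi(x)=\operatorname{grad}F(x)=\frac{\nu_x}{\langle x,\nu_x\rangle},\qquad R(x)=J\xi(x),
$$
$$
G(x,y)=\omega(\xi(x),\xi(y))=\langle R(x),\xi(y)\rangle=-\langle \xi(x),R(y)\rangle .
$$
Then $\omega(v,R(x))=\langle v,\xi(x)\rangle$. Thus $R(x)$ spans the characteristic direction, and $\omega(x,R(x))=1$.

The phase space and its boundary are
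$$
\P=\{(x,y)\in M\times M\mid G>0\},\qquad \Sigma=\{(x,y)\in M\times M\mid G=0\},
$$
and $\bar\P=\P\cup\Sigma$. The billiard map is $\Phi(x,y)=(y,z)$, where $z=x+tR(y)\in M$ with $t>0$. By \cite{AT}, the set $\P$ is connected and $\Phi$-invariant, and it carries the invariant symplectic form
$$
\Omega\big((u,v),(u',v')\big)=\omega(u,v')-\omega(u',v).
$$
One has $\Omega=d\theta$, where $\theta=\omega(x,dy)$. The {\it action} of a periodic trajectory $z_1,\dots,z_k$ is $\sum\omega(z_i,z_{i+1})$, twice its symplectic area.

\subsection{The limit flow} \label{limit}

Put $A(x,y)=D^2F_x\big(R(y),R(y)\big)$. On $\Sigma$ the vector $R(y)$ is tangent to $M$ at $x$. Hence $A>0$ near $\Sigma$.

\begin{proposition} \label{reeb}
The set $\Sigma$ is a smooth connected hypersurface, and $\theta$ is a contact form on it with the Reeb field
$$
X(x,y)=\left(\frac{A(y,x)}{A(x,y)}\,R(y),\ R(x)\right).
$$
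The projection $\pi(x,y)=y$ identifies $(\Sigma,\theta)$ with the unit cotangent bundle of the Finsler metric $\|v\|=\max_{x\in K}\omega(x,v)$ on $M$. The diagonal $\{x=y\}$ is an invariant section of $\pi$, and on it the flow is $\dot x=R(x)$.
\end{proposition}

\begin{proof}
At a point of $\Sigma$, the vectors $(R(y),0)$ and $(0,R(x))$ are tangent to $M\times M$ and lie in the kernel of $\Omega$. The derivatives of $G$ along them are $-A(x,y)$ and $A(y,x)$. Hence $\Sigma$ is smooth, $X$ is tangent to it, $i_X\Omega=0$, and $\theta(X)=\omega(x,R(x))=1$.

Fix $y$. The linear map $x\mapsto\omega(x,\cdot)|_{T_yM}$ onto $T_y^*M$ has kernel $\R\, R(y)$. It takes $K$ to the dual unit ball of the metric, which is smooth and positively curved. The fiber $\pi^{-1}(y)$ is the shadow boundary of $K$ in the direction $R(y)$, so it is mapped diffeomorphically onto the boundary of this ball. The Liouville form pulls back to $\theta$. In particular, $\Sigma$ is an $S^{N-2}$-bundle over $M$. The last statement follows from the formula for $X$.
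\end{proof}

We call the flow $\varphi_t$ of $X$ the {\it limit flow}. Its orbits are pairs of curves on $M$, each tangent to the characteristic direction at the other, as in \cite{AT}. The Finsler metric need not be reversible.

For $\zeta=(x,y)\in\P$, write $\Phi^2(\zeta)=(x',y')$ and $y'=y+s(\zeta)R(x')$, where $s(\zeta)>0$. Put
$$
t_j(\zeta)=s(\zeta)+s(\Phi^2\zeta)+\dots+s(\Phi^{2j-2}\zeta).
$$
Since $\omega(y,x')+\omega(x',y')=\omega(x',y'-y)=s(\zeta)$, the action of a $2m$-periodic orbit equals $t_m(\zeta)$.

\begin{lemma} \label{euler}
Let $\zeta_i\in\P$ converge to $\zeta\in\Sigma$, and let $T>0$. For large $i$, the times $t_j(\zeta_i)$ eventually exceed $T$. As $i\to\infty$, uniformly over all $j$ with $t_j(\zeta_i)\le T$, one has
$$
s(\Phi^{2j}\zeta_i)\to0,\qquad |\Phi^{2j}(\zeta_i)-\varphi_{t_j(\zeta_i)}(\zeta)|\to0 .
$$
\end{lemma}

\begin{proof}
The number $t$ in $x'=x+tR(y)$ is the root of
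$$
\frac{F(x+tR(y))-1}{t}=-G+\frac t2\,A(x,y)+O(t^2),\qquad G=G(x,y).
$$
Near $\Sigma$, the implicit function theorem gives $t=2G/A(x,y)+O(G^2)$. Therefore
$$
G(y,x')=\langle R(y),\xi(x')\rangle=-G+tA(x,y)+O(G^2)=G+O(G^2).
$$
Repeating the calculation, we get $s=2G/A(y,x)+O(G^2)$ and $G(x',y')=G+O(G^2)$. Thus $s$ is comparable to $G$, and
\begin{equation} \label{step}
\Phi^2(\zeta)=\zeta+sX(\zeta)+O(s^2),\qquad \log G(\Phi^2\zeta)=\log G(\zeta)+O(s),
\end{equation}
where $X$ is extended off $\Sigma$ by the same formula.

By the second relation, up to time $T$ the steps stay within a fixed factor of $G(\zeta_i)$, which tends to zero. By the first, the orbit is an Euler scheme for $X$ with these steps. Gronwall's inequality gives its convergence.
\end{proof}

\subsection{Round sphere} \label{round}

Let $M$ be the unit sphere, and write $G=\omega(x,y)=\sin\alpha$ with $0\le\alpha<\pi/2$. Then $\alpha$ is an integral, and
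$$
x'=x+2\sin\alpha\, Jy,\qquad Jy'=Jy-2\sin\alpha\, x' .
$$
Thus $\Phi^2$ rotates the pair $(x,Jy)$ through the angle $2\alpha$ in the oriented real plane that this pair spans. Rotations through arbitrary angles define a free circle action on $\{0\le\alpha<\pi/2\}\subset\bar\P$, and its orbits are $\Phi^2$-invariant. On $\Sigma$ this action is the limit flow, which is therefore Zoll with period $2\pi$. The hypersurface $\alpha=\pi/m$ consists of $2m$-periodic points of action $2m\sin(\pi/m)<2\pi$.

\section{Total phase space volume} \label{volume}

\subsection{An isoperimetric inequality} \label{ineq}

In orthonormal bases of $T_xM$ and $T_yM$, the pairing $\omega$ has determinant $\pm\omega(\nu_x,\nu_y)$. By the Stokes formula, the volume of the phase space is
\begin{equation} \label{vol}
\V(M):=\int_\Sigma|\theta\wedge\Omega^{N-2}|=\int_\P|\Omega^{N-1}|
=\frac{(N-1)!}{2}\iint_{M\times M}|\omega(\nu_x,\nu_y)|\,dS_x\,dS_y .
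\end{equation}

\begin{theorem} \label{isop}
If $n\ge2$ and $\Vol K=\Vol B$, then $\V(M)\ge\V(\partial B)$, with equality only if $M$ is a symplectic sphere.
\end{theorem}

The rest of this section is the proof. Let $\E$ denote the mean over the unit sphere, $\|\cdot\|$ the corresponding $L^2$-norm, and $\Var f=\|f-\E f\|^2$. We write $\nabla$ for the spherical gradient and $D$ for the Euclidean one. The harmonic component of degree $m$ of an even function $f$ is $f_m$, and $f_{\ge4}=f-f_0-f_2$. Set
$$
p=1,\quad \tau=\tfrac{121}{35}\quad\text{if } N=4;\qquad\qquad p=2,\quad\tau=\tfrac76\quad\text{if } N\ge6 .
$$

\subsection{The sign kernel} \label{kernel}

For an even Lipschitz function $f$ on the sphere, put $Z_f(u)=f(u)u+\nabla f(u)/p$. Let $b=\E_u\E_v|\langle u,v\rangle|$.

\begin{lemma} \label{sign}
For two such functions $f,\tilde f$ one has
$$
\E_u\E_v\,\sgn\langle u,v\rangle\,\langle Z_f(u),Z_{\tilde f}(v)\rangle=b\sum_{m\ {\rm even}}\tau_m\,\E(f_m\tilde f_m),
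$$
where $\tau_0=1$ and $|\tau_m|\le\tau$ for $m\ge4$.
\end{lemma}

\begin{proof}
The left hand side is an $O(N)$-invariant bilinear form, continuous in the Sobolev space $H^1$. By Schur's lemma it is diagonal in spherical harmonics. The kernel $\sgn\langle u,v\rangle$ multiplies the harmonics of odd degree $l$ by numbers $s_l$ with
$$
s_1=b,\qquad s_{l+2}=-\frac{l}{l+N}\,s_l ;
$$
these are the multipliers of the hemispherical transform, see \cite[Section 3.4]{Gr}. Since $Z_1=u$, we have $\tau_0=1$.

Let $f$ be a harmonic of degree $m\ge2$ with $\|f\|=1$. The fields
$$
Z_-=mfu+\nabla f,\qquad Z_+=-(m+N-2)fu+\nabla f
$$
are the restrictions to the sphere of the gradients of the harmonic functions $r^mf$ and $r^{2-N-m}f$. Their components are harmonics of degrees $m-1$ and $m+1$, and their squared norms are $m(2m+N-2)$ and $(m+N-2)(2m+N-2)$. Also
$$
p(2m+N-2)Z_f=(m+N-2+p)Z_-+(m-p)Z_+ .
$$
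Therefore
\begin{align*}
\tau_m&=\frac{s_{m-1}\,m(m+N-2+p)^2+s_{m+1}\,(m+N-2)(m-p)^2}{s_1\,p^2(2m+N-2)}\\
&=\frac{s_{m-1}}{s_1\,p^2}\left[(N+2p-1)(m-1)+\frac{(N+p-1)^2}{m+N-1}\right].
\end{align*}
Both $|s_l|$ and $l|s_l|$ decrease in $l$, so $|\tau_m|\le|\tau_4|$ for $m\ge4$. Finally, $|\tau_4|=121/35$ if $N=4$, and $|\tau_4|=1+\frac{N+4}{(N+1)(N+3)}\le\frac{73}{63}<\frac76$ if $N\ge6$.
\end{proof}

\subsection{An estimate for norms} \label{norms}

\begin{lemma} \label{normest}
Let $g$ be the restriction to the sphere of a norm on $\R^N$, and let $f=g^p$. Then
$$
(\E f)^2-\tau\|f_{\ge4}\|^2\ \ge\ (\E g^{p-1})^2\,(\E g^{-N})^{-2/N},
$$
with equality only if $g$ is constant.
\end{lemma}

\begin{proof}
By homogeneity, assume that $\E g^{-N}=1$. We use the following constants.
$$
\begin{array}{c|ccccc}
 & c&\alpha&\beta&\gamma&\delta\\ \hline
N=4& 3/4&5&107/9&16/9&7/3\\
N\ge6& 1&(N+3)/4&(5N+19)/(4N-4)&1/2&3/4
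\end{array}
$$
They satisfy
\begin{equation} \label{const}
\beta=\frac{4(N+2)}{N-1}\,\gamma-\delta,\qquad \delta\le\frac{2N}{N-1}\,\gamma,\qquad \frac1\alpha+\frac1\beta\le\frac1\tau .
\end{equation}
Indeed, the last sum is $\frac{152}{535}<\frac{35}{121}$ for $N=4$, and it is $\frac45+\frac{4N+92}{5(N+3)(5N+19)}<\frac67$ for $N\ge6$.

The function $\chi(x)=x^p-1+\frac pN(x^{-N}-1)$ is non-negative for $x>0$. Put $\kappa=\E\chi(g)=\E f-1$. Define
$$
\psi(x)=\begin{cases}0,&x\le1,\\ c\chi(x),&x\ge1,\end{cases}\qquad
\Psi(x)=\int_1^x\psi'(t)^2\,dt,\qquad a(x)=x^p-1-\psi(x).
$$
Let $w=\psi(g)$. Then $f-1=a(g)+w$ and $0\le\E w\le c\kappa$.

Convexity of the norm gives $\Delta g+(N-1)g\ge0$ in the sense of distributions. Pairing with $\Psi(g)\ge0$, we get $\E|\nabla w|^2\le(N-1)\,\E\, g\Psi(g)$. The function $w$ is even, and the eigenvalues of $-\Delta$ in degrees $2$ and $4$ are $2N$ and $4(N+2)$. Hence (\ref{const}) implies
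$$
\beta\|w_{\ge4}\|^2\le\frac{\gamma}{N-1}\,\E|\nabla w|^2-\delta\Var w\le\gamma\,\E\, g\Psi(g)-\delta\Var w .
$$
The Cauchy--Schwarz inequality and (\ref{const}) give $\tau\|f_{\ge4}\|^2\le\alpha\Var a(g)+\beta\|w_{\ge4}\|^2$. Thus
\begin{equation} \label{split}
\tau\|f_{\ge4}\|^2\le\E\big[\alpha\, a(g)^2+\gamma\, g\Psi(g)-\delta\,\psi(g)^2\big]+\delta(\E w)^2-\alpha(\kappa-\E w)^2 .
\end{equation}

We claim that, for all $x>0$,
\begin{equation} \label{point}
\alpha\, a(x)^2+\gamma\, x\Psi(x)-\delta\,\psi(x)^2\ \le\ H(x):=2x^p-2x^{p-1}+\tfrac2N(x^{-N}-1),
\end{equation}
with strict inequality for $x<1$.

Assume this for the moment. If $N=4$, the right hand side of (\ref{split}) is at most
$$
2\kappa+\left(\tfrac{21}{16}-\tfrac5{16}\right)\kappa^2=(\E f)^2-1 .
$$
If $N\ge6$, put $\kappa_1=\E g-1$. Jensen's inequality gives $0\le\kappa_1\le\kappa/2$, so the right hand side of (\ref{split}) is at most
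$$
2(\kappa-\kappa_1)+\tfrac34\kappa^2\le2(\kappa-\kappa_1)+\kappa^2-\kappa_1^2=(\E f)^2-(\E g)^2 .
$$
These are the required inequalities. A non-constant $g$ takes values less than $1$, so they are strict in that case.

It remains to prove (\ref{point}). One has $H(1)=H'(1)=0$, and $H''>2(N+2p-1)=2\alpha p^2$ on $(0,1)$. Hence $H(x)>\alpha p^2(1-x)^2\ge\alpha(1-x^p)^2$ there, which is the claim for $x<1$. Both sides of (\ref{point}) vanish at $x=1$. So, for $x\ge1$, it suffices to show that
$$
\Theta(x):=x^2\frac{d}{dx}\left(\frac{H-\alpha a^2+\delta\psi^2}{x}\right)-\gamma\,x^2\psi'^2\ \ge0 .
$$

First consider \underline{the case $N=4$.} Put $y=x-1$ and $e=(1-x^{-4})/4$. Then
$$
H-\alpha a^2+\delta\psi^2=2(y-e)+y^2-\tfrac92ye-\tfrac32e^2,\qquad xe'=1-4e,\qquad \gamma x^2\psi'^2=(y+4e)^2 .
$$
This gives
$$
\Theta=\tfrac52\big[e(1-e)-y(1-4e)\big]=\frac{5}{32x^4}\big[3x^4-x^{-4}-2-16(x-1)\big].
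$$
The last bracket vanishes at $x=1$. It increases for $x\ge 1$, since $12x^3+4x^{-5}\ge16x$ by the inequality of arithmetic and geometric means.

Now consider \underline{the case $N\ge6$.} Put $s=x^2-1$ and $u=1-x^{-N}$. Then
$$
a=\frac{2u}N\le \frac u3,\qquad \psi=s-a,\qquad H=2x^2-2x-a,\qquad xa'=2(1-u),\qquad x\psi'=2(s+u).
$$
Using $4\alpha a=2u+3a$, we get
\begin{align*}
\Theta&=2(s+u)+a-4\alpha a(1-u)+\alpha a^2+3(s-a)(s+u)-\tfrac34(s-a)^2-2(s+u)^2\\
&=\big[s(2-u)-2a\big]+\tfrac14s^2-\tfrac32as+\tfrac12au .
\end{align*}
The elementary inequalities
$$
\frac{s}{\sqrt{1+s}}\ge\log(1+s)=-\frac2N\log(1-u)\ge\frac{2a}{2-u}
$$
show that the bracket is at least $2a(\sqrt{1+s}-1)$. If $s\ge2$, then $s\ge6a$, and $\Theta\ge0$ follows. If $s\le2$, then $\sqrt{1+s}\ge1+s/3$, and therefore $\Theta\ge\frac14s^2-\frac56as+\frac32a^2\ge0$.
\end{proof}

\subsection{An extremal norm} \label{extremal}

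Assume that $\Vol K=\Vol B$. Let $\mu_K$ be the push-forward by $\xi$ of the probability measure $\langle x,\nu_x\rangle\,dS/(N\Vol K)$ on $M$. If $K$ is moved by a volume preserving linear map, then $\mu_K$ is moved by its inverse transpose.

Let $C$ be the unit ball of a norm $g$, and let $h_C$ be the support function of $C$. Minkowski's first inequality \cite[Theorem 7.2.1]{Sc} reads
\begin{equation} \label{mink}
\int h_C\,d\mu_K\ \ge\ \left(\frac{\Vol C}{\Vol K}\right)^{1/N}=(\E g^{-N})^{1/N},
\end{equation}
with equality only if $C$ and $K$ are homothetic.

\begin{lemma} \label{ext}
Among the norms with $\int h_C\,d\mu_K=1$, exactly one minimizes $\E\log g$ (if $p=1$), respectively $\E g$ (if $p=2$). Denote it by $g_K$. For $g=g_K$, the field
$$
Y_K=\frac{g^{p-1}Dg}{\E g^{p-1}}=\frac{Z_{g^p}}{\E g^{p-1}}
$$
satisfies
\begin{equation} \label{dom}
\int|\langle\xi,v\rangle|\,d\mu_K(\xi)\ \ge\ \E|\langle Y_K,v\rangle|\qquad\text{for all } v\in\R^N .
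\end{equation}
\end{lemma}

\begin{proof}
The constraint bounds $C$, since $\mu_K$ is not supported in a hyperplane. A bound on the functional bounds $g$, since $g(u)\ge(\max g)|\langle u,u_0\rangle|$, where $u_0$ is a maximum point of $g$ on the sphere. Thus a minimizer exists by compactness.

The constraint is preserved by Minkowski averages, and the radial function of $(C+C')/2$ is at least the average of the two radial functions. The functional is decreasing and strictly convex in the radial function $1/g$. This proves uniqueness.

Let $\lambda$ be the left hand side of (\ref{dom}), and let $g_\eps\le g$ be the norm with the unit ball $C+\eps[-v,v]$. Then $(1+\eps\lambda)g_\eps$ satisfies the constraint. Suppose that $g$ is differentiable at $u$, and let $\sigma<|\langle Dg(u),v\rangle|$. Put $r=(1-\eps\sigma)g(u)$. For small $\eps$ and a suitable sign, one has $g(u\pm\eps r v)\le r$, and hence $g_\eps(u)\le r$. Thus, almost everywhere,
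$$
\liminf_{\eps\to0+}\frac{g-g_\eps}{\eps g}\ge|\langle Dg,v\rangle| .
$$
Minimality and Fatou's lemma give $\lambda\,\E g^{p-1}\ge\E\big(g^{p-1}|\langle Dg,v\rangle|\big)$, which is (\ref{dom}).
\end{proof}

By (\ref{mink}), one has $\E g_K^{-N}\le1$. Next we remove the harmonic of degree two.

\begin{lemma} \label{position}
There is a traceless symmetric matrix $S$ such that, for the body $K_S=e^{-S}K$, the function $f=g_{K_S}^p$ has $f_2=0$.
\end{lemma}

\begin{proof}
Write $g=g_{K_S}$ and consider the matrix $W(S)=\E(u\otimes Y_{K_S})$. Integration by parts gives $\E(u\otimes\nabla f)=\E\big(f\,(Nu\otimes u-{\rm Id})\big)$. Hence the trace of $W(S)$ is $\E g^p/\E g^{p-1}\ge\E g\ge1$, and its traceless part is
$$
W_0(S)=\frac{1+N/p}{\E g^{p-1}}\ \E\big(f\,(u\otimes u-{\rm Id}/N)\big).
$$
This symmetric matrix vanishes if and only if $f_2=0$. It depends continuously on $S$, because the minimizer in Lemma \ref{ext} is unique and the bounds in its proof are locally uniform in $S$.

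Let $\sigma$ be the least eigenvalue of $S$, with a unit eigenvector $v$. By (\ref{dom}),
$$
\langle W_0(S)v,v\rangle\le\E|\langle Y_{K_S},v\rangle|-\frac1N\le e^{\sigma}\int|\xi|\,d\mu_K-\frac1N .
$$
Since $S$ is traceless, $\sigma\to-\infty$ as $|S|\to\infty$. So, on a large sphere in the space of traceless symmetric matrices, both $\langle W_0(S)v,v\rangle$ and $\langle Sv,v\rangle$ are negative. On this sphere the linear homotopy from $W_0$ to the identity map avoids zero. Therefore $W_0$ has a zero inside.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isop}]
Take $S$ from Lemma \ref{position}, and put $K_1=e^{-S}K$ and $K_2=e^{S}JK$. By (\ref{vol}),
$$
\frac{\V(M)}{\V(\partial B)}=\frac1b\iint|\langle\xi,J\eta\rangle|\,d\mu_K(\xi)\,d\mu_K(\eta)=\frac1b\iint|\langle\xi,\eta\rangle|\,d\mu_{K_1}(\xi)\,d\mu_{K_2}(\eta).
$$
Let $g_i=g_{K_i}$, and put
$$
a_i=\frac{\E g_i^p}{\E g_i^{p-1}},\qquad r_i=\frac{\sqrt\tau\,\|(g_i^p)_{\ge4}\|}{\E g_i^{p-1}} .
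$$
Lemma \ref{normest} gives $a_i^2-r_i^2\ge(\E g_i^{-N})^{-2/N}\ge1$. Apply (\ref{dom}) twice, and then Lemma \ref{sign}, in which the term of degree two vanishes:
$$
\frac{\V(M)}{\V(\partial B)}\ge\frac1b\,\E_u\E_v|\langle Y_{K_1}(u),Y_{K_2}(v)\rangle|\ge a_1a_2-r_1r_2\ge\sqrt{(a_1^2-r_1^2)(a_2^2-r_2^2)}\ge1 .
$$

If equality holds, then both $g_i$ are constant and (\ref{mink}) is an equality for both bodies. Hence $K_1$ and $K_2$ are translates of $B$. Thus $K$ is a translate of $e^SB$, and $Je^SB=e^{-S}B$. The latter means that $Je^{2S}J^{-1}=e^{-2S}$, that is, $JS=-SJ$. Therefore $e^S$ is symplectic.
\end{proof}

\section{Zoll limit flows} \label{zoll}

\begin{theorem} \label{zollth}
Let $n\ge2$. If all orbits of the limit flow are closed with the same least period, then $M$ is a symplectic sphere.
\end{theorem}

After a dilation, we may assume that the period is $2\pi$. Put $d=2n-2$. The limit flow is a free circle action on $\Sigma$, and $\theta$ is a connection form for it. The quotient $Q$ is a closed manifold of dimension $2d$, oriented by $\Omega$. Up to sign, the form $\Omega/2\pi$ represents the Euler class $e\in H^2(Q;\Z)$.

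\subsection{Volume of the table} \label{table}

Let $Q_0\subset Q$ be the quotient of the diagonal. It is a closed oriented submanifold of dimension $d$.

\begin{lemma} \label{voltable}
One has $e^{n-1}[Q_0]=\pm1$ and $\Vol K=\Vol B$.
\end{lemma}

\begin{proof}
The circle acts freely on the diagonal, which is a sphere of dimension $2n-1$. By the Gysin sequence, $e^{n-1}$ generates $H^d(Q_0;\Z)$. On the diagonal, $\theta=\omega(x,dx)$ and $d\theta=2\omega$. Hence
$$
2^n\,n!\,\Vol K=\int_M|\theta\wedge(d\theta)^{n-1}|=(2\pi)^n ,
$$
and $\Vol K=\pi^n/n!=\Vol B$.
\end{proof}

\subsection{Volume of the phase space} \label{phase}

For Riemannian Zoll spheres, the volume was computed by Weinstein \cite{We} and Yang \cite{Ya}. Our metric need not be reversible and its geodesics need not be simple, so we give an argument that uses neither property. Fix $q_0\in M$ and consider the map
$$
{\rm ev}:\pi^{-1}(q_0)\times\R/2\pi\Z\to M,\qquad {\rm ev}(\zeta,t)=\pi(\varphi_t(\zeta)).
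$$

\begin{lemma} \label{degree}
One has $\V(M)=(2\pi)^{d+1}|\deg{\rm ev}|$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be $H_d(Q;\Z)$ modulo torsion, with its intersection form, and let $\eta\in\Lambda$ be Poincar\'e dual to $e^{n-1}$. Integration along the orbits gives $\V(M)=(2\pi)^{d+1}|\eta\cdot\eta|$. In particular, $\eta\cdot\eta\ne0$.

Since $\Sigma$ is an $S^d$-bundle over $S^{d+1}$, one has $H^i(\Sigma)=0$ for $0<i<d$, and $H^d(\Sigma)$ has rank at most one. By the Gysin sequence of $\Sigma\to Q$, the group $H^{d-2}(Q)$ has rank one, and $\Lambda$ has rank at most two.

Let $L\in\Lambda$ be the image of a fiber of $\pi$. Then $\eta\cdot L=0$, because $e$ pulls back to zero on $\Sigma$. Next, $L\cdot Q_0=\pm1$, because the preimage of $Q_0$ in $\Sigma$ is a section of $\pi$. Also $\eta\cdot Q_0=\pm1$ by Lemma \ref{voltable}. Hence $\eta$ and $L$ are primitive and independent, and $\Lambda$ has rank two.

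Intersection with $\eta$ maps $\Lambda$ onto $\Z$ with kernel $\Z L$. So the subgroup $\Z\eta+\Z L$ has index $|\eta\cdot\eta|$. Likewise, intersection with $L$ maps $\Lambda$ onto $\Z$ with kernel $\Z\eta$, so the same index equals $|L\cdot L|$.

Finally, the preimage in $\Sigma$ of the cycle $L$ is the cycle $(\zeta,t)\mapsto\varphi_t(\zeta)$ with $\zeta\in\pi^{-1}(q_0)$. Up to sign, $L\cdot L$ is its intersection number with a fiber of $\pi$, and this number is $\pm\deg{\rm ev}$.
\end{proof}

The next proof uses the Morse theory of geodesics \cite{Mi}. It holds for non-reversible Finsler metrics as well, via the same approximation by broken geodesics; see \cite{Sh}.

\begin{lemma} \label{two}
One has $|\deg{\rm ev}|\le2$, with equality for the round sphere.
\end{lemma}

\begin{proof}
Let $I$ be the number of conjugate points of a geodesic in the time interval $(0,2\pi]$, counted with multiplicity. Since $\varphi_{2\pi}$ is the identity, the conjugate points repeat with period $2\pi$, and the one at time $2\pi$ has multiplicity $d$. The number $I$ is the Maslov index of the loop $t\mapsto d\varphi_{-t}(\ker d\pi)$ of Lagrangian subspaces in the contact hyperplane at the initial point. As $\Sigma$ is connected, $I$ is the same for all geodesics.

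First we show that $|\deg{\rm ev}|=I/d$. Let $q\ne q_0$ be a regular value of ${\rm ev}$. Let $i_1,\dots,i_r$ be the Morse indices of the geodesics from $q_0$ to $q$ of length less than $2\pi$. The Jacobian of the exponential map at such a geodesic has the sign $(-1)^{i_a}$, so
$$
\deg{\rm ev}=\pm\sum_{a=1}^r(-1)^{i_a}.
$$
Every geodesic from $q_0$ to $q$ is obtained from one of these by adding $l\ge0$ full turns. It is non-degenerate and has index $i_a+lI$. Thus the number $c_i$ of geodesics of index $i$ is at most $r$.

The loop space of $S^{d+1}$ has Betti numbers $b_i=1$ if $d$ divides $i$, and $b_i=0$ otherwise. Since the $c_i$ are bounded and $d$ is even, the Morse inequalities give
$$
\sum_{i\le m}(-1)^ic_i=\sum_{i\le m}(-1)^ib_i+O(1)=\frac md+O(1)\qquad\text{as } m\to\infty .
$$
If $I$ were odd, the left hand side would be bounded. So $I$ is even, and the left hand side is $(m/I)\sum_a(-1)^{i_a}+O(1)$. Hence $|\deg{\rm ev}|=I/d$. For the round sphere, $I=2d$.

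Now we show that $I\le2d$ in general. Let $\mathcal LM$ be the free loop space, with $M$ embedded as the constant loops. Then $\pi_d(\mathcal LM,M)\cong\pi_{d+1}(M)\ne0$. If all non-constant closed geodesics had index greater than $d$, this group would vanish, cf.\ \cite[\S22]{Mi}. So some closed geodesic, of length $2\pi l$ with $l\ge1$, has index at most $d$. This index is at least the index with fixed end points, which is $lI-d$. Therefore $I\le2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zollth}]
By Lemma \ref{voltable}, $\Vol K=\Vol B$. By Lemmas \ref{degree} and \ref{two},
$$
\V(M)\le2(2\pi)^{d+1}=\V(\partial B).
$$
Thus equality holds in Theorem \ref{isop}, and $M$ is a symplectic sphere.
\end{proof}

\section{Invariant circles and periodic orbits} \label{circles}

Let $\ell>0$ be the least period of a closed orbit of the limit flow. Such orbits exist, since every Finsler sphere has a closed geodesic.

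\begin{theorem} \label{main}
Let $M\subset\R^{2n}$, $n\ge2$, be a smooth closed convex hypersurface with positive definite second fundamental form. The following are equivalent.
\begin{enumerate} \itemsep=1ex
\item $M$ is the image of a round sphere under an affine symplectic map.
\item Some neighborhood of $\Sigma$ in $\bar\P$ is the total space of a topological circle bundle whose fibers are invariant under $\Phi^2$.
\item For some $T<2\ell$, every point of $\Sigma$ is a limit of points of $\P$ that lie on periodic trajectories of even period and of action at most $T$.
\item The limit flow is Zoll.
\end{enumerate}
\end{theorem}

In (2), neither the circles nor their dependence on the base point are assumed to be differentiable. In (3), the bound on the action says that the trajectories go around once. It replaces the condition that the rotation number is $1/k$.

\begin{proof}
Affine symplectic maps and dilations preserve the four properties. So (1) implies the others by Section \ref{round}. Theorem \ref{zollth} says that (4) implies (1).

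We deduce (4) from (2) and from (3) using the following observation. Suppose that all orbits of the limit flow are closed, and that the Poincar\'e first return map of each orbit is locally the identity. Then the nearby orbits form a smooth family of closed characteristics of $\Omega|_\Sigma$. By the Stokes formula, their least periods $\oint\theta$ are equal. As $\Sigma$ is connected, the flow is Zoll.

First assume \underline{condition (2).} Let $\zeta\in\Sigma$, let $c$ be the fiber through $\zeta$, and choose $\zeta_i\in\P$ converging to $\zeta$. The $\Phi^2$-orbit of $\zeta_i$ lies in the fiber through $\zeta_i$, and these fibers converge to $c$ by local triviality. By Lemma \ref{euler}, $\varphi_t(\zeta)\in c$ for all $t\ge0$.

The curve $t\mapsto\varphi_t(\zeta)$ is locally injective, so it moves monotonically along the circle $c$. It cannot converge to a point, because $X$ has no zeros. Therefore it is periodic and fills $c$. Thus the orbits of the limit flow are exactly the fibers that meet $\Sigma$.

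Take a tubular neighborhood of $c$ in $\Sigma$, fibered by discs transverse to the flow. By local triviality, every nearby orbit lies in this neighborhood and is homotopic there to $c$, up to orientation. So it meets each disc exactly once. Hence the first return map is locally the identity, and (4) follows.

Now assume \underline{condition (3).} Let $\zeta\in\Sigma$ be a limit of periodic points with actions $T_i\le T$. Passing to a subsequence, we may assume that $T_i\to T_\infty$. The action is the time $t_m$ of Section \ref{limit}, so Lemma \ref{euler} gives $\varphi_{T_\infty}(\zeta)=\zeta$. Moreover, $T_\infty>0$. Otherwise, by (\ref{step}), the total displacement along the periodic orbit would be $T_i(X(\zeta)+o(1))\ne0$.

Thus all orbits of the limit flow are closed, with least periods in $[\ell,T]$. If $\zeta_i\to\zeta$ in $\Sigma$, every limit of the least periods of $\zeta_i$ is a multiple of the least period of $\zeta$. Since $T<2\ell$, it equals that period. So the least period is continuous, the first return maps are locally the identity, and (4) follows again.
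\end{proof}

\begin{corollary} \label{conj}
Let $n\ge2$. Suppose that the symplectic billiard maps of $M$ and of a round sphere are conjugate by a homeomorphism between neighborhoods of the boundaries in their closed phase spaces. Then $M$ is a symplectic sphere.
\end{corollary}

\begin{proof}
The homeomorphism transports the circle bundle of Section \ref{round}, so condition (2) holds.
\end{proof}

\begin{remark}
{\rm The argument does not apply in the plane. There $\Sigma$ consists of two circles, each a closed orbit of the limit flow, so the limit flow is periodic for every table. In addition, the area of the phase space is four times the area of the central symmetrization \cite{AT}, so every centrally symmetric table gives equality in the planar analog of Theorem \ref{isop}.
}
\end{remark}

\begin{remark}
{\rm Local triviality in (2) and the bound $T<2\ell$ in (3) exclude exceptional short orbits of the limit flow. We do not know whether Theorem \ref{zollth} remains true if the orbits are only assumed to be closed.
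}
\end{remark}

\end{document}
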